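# Determining an obstacle and its boundary law from a single wave over the shortest possible time interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wave is generated by an initial velocity $f$ supported in a ball $B\subset\mathbb R^3$, is scattered by an unknown obstacle, and is recorded on $B$ up to a finite time $T$. The obstacle has a $C^2$ boundary and an unknown impedance, which may be dissipative and may have memory. We find a residual set of $f$, independent of the obstacle and of $T$, for which this one record determines:

(i) the surface of the obstacle up to travel time $T/2$ from $B$, including shadow sides and hidden components;

(ii) the boundary law there as far as causality allows, and in particular both coefficients of $\partial_\nu u=\gamma\partial_tu+\beta u$.

The records of all waves together contain no further information. No convexity, continuity of the coefficients or jump condition is assumed. Two explicit waves also suffice, whereas no single radial $f$ does.

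AMS: 35R30, 35L05, 35J05

## 1. Introduction

A pulse is emitted from a small region and its echo is recorded there for a limited time. The finite speed of propagation bounds what this record can reveal about the obstacle. We show that the bound is attained by a *single* pulse, which can be fixed before anything is known about the obstacle.

We begin with the formulation. Put $B_r=\{|x|<r\}$ and $B=B_\eta$. Let $D\subset\mathbb R^3$ be a bounded open set with $C^2$ boundary, possibly empty or disconnected. We assume that $E=\mathbb R^3\setminus\overline D$ is connected and contains $\overline B$. For a real $f\in L^2(B)$, extended by zero, let $u=u_f$ solve
$$
\begin{cases}
\partial_t^2u-\Delta u=0&\text{in }E\times\,]0,\infty[,\\
u(x,0)=0,\quad \partial_tu(x,0)=f(x)&\text{in }E,\\
\partial_\nu u=z*u&\text{on }\partial D\times\,]0,\infty[.
\end{cases}\tag{1.1}
$$
Here $\nu$ points out of $D$, and $*$ always denotes convolution in time. The *boundary law* $z(x,\cdot)$ is a real distribution supported in $t\ge0$. We assume that, for some $M$, its Laplace transform $c(x,\tau)$ is measurable in $x$, is holomorphic for $\operatorname{Re}\tau>M$, and satisfies there
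$$
|c(x,\tau)|\le M|\tau|,\qquad \operatorname{Re}\big(\bar\tau\,c(x,\tau)\big)\ge-M|\tau|.\tag{1.2}
$$
We call $(D,z)$ an *obstacle*. Condition (1.2) covers every passive locally reacting surface with bounded admittance $c/\tau$. It also covers
$$
\partial_\nu u=\gamma\partial_tu+\beta u,\qquad \gamma,\beta\in L^\infty(\partial D),\quad\gamma\ge0,\tag{1.3}
$$
for which $c=\gamma\tau+\beta$. The solution is constructed in Lemma 2.1.

**Problem I.** Let both $D$ and $z$ be unknown. How much of them is determined by $u_f$ on $B\times\,]0,T[$, for one $f$?

Ikehata [9] posed this problem for (1.3) and $f=\chi_B$. His *enclosure method* gives $\operatorname{dist}(D,B)$ under the jump condition $\gamma\le1-C$ or $\gamma\ge1+C$, with $C>0$ [8]. Under further assumptions it gives the curvatures and $\beta$ at a nearest point of $\partial D$ when $\gamma\equiv0$ [9], and $\gamma$ at such a point when $\beta\equiv0$ [10].

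For the whole obstacle, the closest work is that of Isakov [11]. With one measurement and a sharp finite time, he treats general domains with the Neumann condition, and polygonal domains with more general conditions. For a general domain with a general impedance he uses data for all times. To our knowledge the finite time problem for general domains with unknown dissipative impedance has remained open.

To state the answer, let $\phi(x)$ be the least length of a path in $\overline E$ from $\overline B$ to $x\in\overline E$, and put $E(s)=\{x\in E:\phi(x)<s\}$. We say that two obstacles *agree up to time $T$* if

- $E_1(T/2)=E_2(T/2)$, and
- for almost every $x\in\partial D_1$ with $\phi_1(x)<T/2$, one has $z_1(x,t)=z_2(x,t)$ for $t<T-2\phi_1(x)$.

The first condition implies $\phi_1=\phi_2$ on the common set. By continuity of $\phi_j$, the sets $E_1$ and $E_2$ then coincide near every $x\in\partial D_j$ with $\phi_j(x)<T/2$. So the second condition is meaningful and symmetric. For (1.3) it says that $\gamma_1=\gamma_2$ and $\beta_1=\beta_2$ at almost all these points.

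The following is our main result.

**Theorem 1.1.** *There is a dense $G_\delta$ set $\mathcal G\subset L^2(B)$ with the following property. For every $f\in\mathcal G$, every pair of obstacles and every $T>0$, these statements are equivalent:*

*(a) $u_{1,f}=u_{2,f}$ on $B\times\,]0,T[$;*

*(b) the obstacles agree up to time $T$;*

*(c) $u_{1,g}=u_{2,g}$ on $B\times\,]0,T[$ for all $g\in L^2(B)$.*

*The set $\mathcal G$ is also residual in the space of $C^\infty$ functions supported in $\overline B$, and in the nonnegative cone of that space.*

**Remark 1.1.** The pulse $f$ is chosen first, and no obstacle is exceptional. The implication (b)$\Rightarrow$(c) shows that the determined region is optimal, and so is the determined part of the memory of $z$.

With two waves there is an explicit choice.

**Theorem 1.2.** *Two obstacles agree up to time $T$ if and only if $u_{1,g}=u_{2,g}$ on $B\times\,]0,T[$ for $g=\chi_B$ and $g=x_1\chi_B$.*

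The second wave cannot be omitted here, and some restriction on $f$ is necessary in Theorem 1.1.

**Proposition 1.1.** *Given $d>0$ and $T>0$, there are a ball $D$ with $\operatorname{dist}(D,B)=d$ and smooth coefficients in (1.3), with $0\le\gamma\le1$, such that for every radial $f$ the wave $u_f$ equals the free wave on $B\times\,]0,T[$.*

Theorem 1.1 yields global uniqueness, and an enclosure formula with no jump condition.

**Corollary 1.1.** *Let $f\in\mathcal G$.*

*(i) Let $D_1,D_2\subset B_\rho$ carry laws of the form (1.3), and let $T>2\max\{\phi_1(x):x\in\overline{E_1},\ |x|\le\rho\}$. Then (a) implies $(D_1,\gamma_1,\beta_1)=(D_2,\gamma_2,\beta_2)$.*

*(ii) Let $T_*$ be the supremum of the times up to which two obstacles agree. If $T>T_*$, then*
$$
\limsup_{\tau\to\infty}\frac1\tau\log\Big\|\int_0^Te^{-\tau t}(u_{1,f}-u_{2,f})\,dt\Big\|_{L^2(B)}=-T_*.
$$
*For $D_2=\emptyset$ one has $T_*=2\operatorname{dist}(D_1,B)$.*

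The second problem of [9] places the receivers on a sphere.

**Problem II.** Let $R>\eta$ and $\overline{B_R}\subset E$. What is determined by $u_f$ on $\partial B_R\times\,]0,T[$?

**Corollary 1.2.** *Let $f\in\mathcal G$, $R>\eta$ and $\overline{B_R}\subset E_1\cap E_2$. Then $u_{1,f}=u_{2,f}$ on $\partial B_R\times\,]0,T[$ if and only if the obstacles agree up to time $T+R-\eta$.*

The paper is organized as follows. In Section 2 we show that equal records for different shapes force a homogeneous equation in the region between the obstacles. We also prove a lemma which prevents two suitable waves from satisfying this equation together. In Section 3 we prove the theorems. The main step there is to hide both waves in one pulse, as faint precursors near $\partial B$. Section 4 treats the corollaries and Proposition 1.1, and Section 5 lists what remains open. Estimates for the direct problem are in the Appendix.

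We end the introduction with the origins of the method. Passing to the region between two obstacles is Schiffer's idea [12], also used in [11]. For the Laplace equation, one measurement does not determine a boundary together with its Robin coefficient [3], but two do [1, 14, 15]. From that theory we take the idea of eliminating the coefficient by a quotient of two solutions. Packing many inputs into one source was used for other hyperbolic problems in [4, 6]. A recent single measurement theorem for an elliptic obstacle problem [13] allows the input to depend on the pair of obstacles, which ours does not.

## 2. Extracting a Wronskian identity from the data

### 2.1. Preliminaries

For a function $h(t)$ vanishing for large negative $t$, put $\hat h(\tau)=\int e^{-\tau t}h(t)\,dt$. We use three classical facts.

**(F1)** If $\hat h$ converges absolutely for large $\tau$ and $\hat h(\tau)=O(\tau^Ne^{-a\tau})$ as $\tau\to+\infty$, then $h=0$ for $t<a$. The proof is recalled in the Appendix.

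**(F2)** (Titchmarsh [16]) If $h_1,h_2$ are continuous and vanish for large negative $t$, then $\inf\operatorname{supp}(h_1*h_2)=\inf\operatorname{supp}h_1+\inf\operatorname{supp}h_2$.

**(F3)** (Holmgren–John; see [7, Section 8.6]) Let $O\subset O'$ be open. Let $Z$ be a continuous solution of $\Box Z=(\partial_t^2-\Delta)Z=0$ in $O'\times\mathbb R$ which vanishes on $O$ for $t<t_1$. If $x$ is joined to $O$ by a path in $O'$ of length $\ell$, then $Z(x,t)=0$ for $t<t_1-\ell$.

If $\partial E$ is $C^1$, then $\phi$ is Lipschitz on $\overline E$. A path in $\overline E$ can be pushed into $E$ along a smooth transversal field, with arbitrarily small change of length. So for $x\in E$ we may compute $\phi(x)$ as an infimum over paths in $E$.

For an integer $M>\eta$, let $\mathcal A_M$ be the class of obstacles such that (1.2) holds, $\phi\le M$ on $\partial D$, and $D=\{\varrho<0\}$ for some $\varrho$ with
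$$
\|\varrho\|_{C^2(\mathbb R^3)}\le M,\qquad|\varrho|+|\nabla\varrho|\ge1/M,\qquad\varrho\ge1/M\ \text{ on }B\text{ and outside }B_M.
$$
Every obstacle belongs to $\mathcal A_M$ for all large $M$. Let $X$ be the algebra of bounded continuous functions on $\overline E$ which lie in $H^1(E)$, normed by the sum of the two norms. We write $\|f\|$ for the norm of $L^2(B)$.

**Lemma 2.1.** *There are positive $\tau_0,r_0,C$, depending only on $M$ and $\eta$, such that the following holds for every obstacle in $\mathcal A_M$.*

*(i) For $\operatorname{Re}\tau\ge\tau_0$ there is a unique $w_f\in H^1(E)$ with*
$$
\int_E(\nabla w_f\cdot\nabla\psi+\tau^2w_f\psi)\,dx+\int_{\partial D}c\,w_f\psi\,dS=\int_Bf\psi\,dx,\qquad\psi\in H^1(E).\tag{2.1}
$$
*Moreover $\tau^{-6}w_f=\hat U_f$, where $U_f\in C^3(\mathbb R;X)$ vanishes for $t\le0$ and*
$$
\|\partial_t^mU_f(t)\|_X\le Ce^{\tau_0t}\|f\|,\qquad 0\le m\le3.\tag{2.2}
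$$

*(ii) If $\operatorname{supp}f\subset\overline{B_{\eta-\delta}}$ with $0\le\delta<\eta$, then $U_f(x,t)=0$ for $x\in\overline E\setminus B$ and $t\le\phi(x)+\delta$.*

*(iii) If $f\ge0$, $f\ne0$ and $\tau\ge\tau_0$ is real, then $w_f>0$ on $\overline E$, and*
$$
\int_{E\cap B_{M+1}}|\nabla\log w_f|^2dx\le C\tau^2,\tag{2.3}
$$
$$
w_f(y)\le Ce^{C\tau|x-y|}w_f(x)\qquad(x\in\partial D,\ y\in\overline E,\ |x-y|\le r_0).\tag{2.4}
$$

The solution of (1.1) is $u_f=\partial_t^6U_f$. For (1.3) this is the usual weak solution, since both have the Laplace transform $w_f$. Statement (a) is equivalent to $U_{1,f}=U_{2,f}$ on $B$ for $t<T$.

Define $k$ by $\hat k=\tau^{-3}c$. Then $k$ is continuous in $t$, vanishes for $t\le0$ and satisfies $|k|\le Ce^{\tau_0t}$. We have $z*U_f=k*\partial_t^3U_f$, and (2.1) becomes
$$
\int_E(\nabla U_f\cdot\nabla\psi+\partial_t^2U_f\,\psi)\,dx+\int_{\partial D}(z*U_f)\psi\,dS=\frac{t_+^5}{5!}\int_Bf\psi\,dx.\tag{2.5}
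$$

### 2.2. The region between two obstacles

Given two obstacles, put
$$
\Omega=E_1\cap D_2,\qquad\Sigma=\partial D_1\cap D_2,\qquad S=\partial D_2\cap E_1.
$$
Let $X_1$ be the space $X$ of the first obstacle. For $\psi\in X_1$ and $U\in C^3(\mathbb R;X_1)$ vanishing for large negative $t$, define
$$
\mathcal R(U,\psi)(t)=\int_\Omega(\nabla U\cdot\nabla\psi+\partial_t^2U\,\psi)\,dx+\int_\Sigma(z_1*U)\psi\,dS-\int_S(z_2*U)\psi\,dS.
$$
If both obstacles lie in $\mathcal A_M$, then (2.2) gives
$$
|\mathcal R(U_{1,g},\psi)(t)|\le C\|g\|\,\|\psi\|_{X_1},\qquad t\le M.\tag{2.6}
$$
Set
$$
s_0=\min\Big\{\inf_{E_1\setminus E_2}\phi_1,\ \inf_{E_2\setminus E_1}\phi_2\Big\}>0.
$$
A path from $\overline B$ of length less than $s_0$ in one exterior also lies in the other. Hence $E_1(s)=E_2(s)$ for $s\le s_0$.

**Proposition 2.1.** *Assume $s_0<T/2$, and label the obstacles so that $s_0=\inf_\Omega\phi_1$. There is $s>s_0$ such that every $f\in L^2(B)$ satisfying (a) also satisfies*
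$$
\mathcal R(U_{1,f},\psi)(t)=0\qquad\text{for all }\psi\in X_1,\ t<s.\tag{2.7}
$$

*Proof.* The set $\Omega$ may have cusps, so Green's formula cannot be applied on it directly.

*Step 1: the two boundaries are graphs over a common plane.* Put $G=E_1\cap E_2$ and $K=\{x\in\overline{E_1}:\phi_1(x)\le s_0\}$. Let $x\in K$. For small $r>0$, a shortest path to $x$ contains a point $y$ with $|y-x|\le r$ and $\phi_1(y)\le s_0-r$. Since $\phi_1$ is Lipschitz, the points of $E_1$ within a fixed fraction of $r$ from $y$ lie in $E_1(s_0)$. So the subset $E_1(s_0)$ of $G$ has positive lower density at $x$.

It follows that $x\in\overline{E_2}$. Moreover, if $x\in\partial D_1\cap\partial D_2$, then $\nu_1(x)\ne-\nu_2(x)$, since otherwise $G$ would have density zero at $x$.

Put $\varepsilon=T/2-s_0$. We can therefore choose a cylinder $N=\{|y'|<r,\ |y_3|<r'\}$ centred at $x$, with $2r+4r'<\varepsilon$, in which
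$$
E_j\cap N=\{y_3>h_j(y')\},\qquad h_j\in C^2.
$$
Here $|h_j|\le r'/2$ if $x\in\partial D_j$, and $h_j\equiv-r'$ otherwise. When $x$ lies on both boundaries, the axis is taken along $\nu_1+\nu_2$.

Any two points of $G\cap N$ are joined in $G\cap N$ by going up, across and down. Also $N$ meets $E_1(s_0)$. Thus every point of $G\cap N$ is joined to $B$ in $G$ by a path shorter than $s_0+\varepsilon$. Write $U_j=U_{j,f}$. By (F3),
$$
U_1=U_2\quad\text{on }G\cap N\text{ for }t<T-s_0-\varepsilon=s_0+\varepsilon.\tag{2.8}
$$
Finitely many such cylinders cover $K$. They also cover $\{\phi_1\le s\}$ for some $s\in\,]s_0,s_0+\varepsilon[$.

*Step 2: the identity.* Extend $\psi$ to a bounded continuous function in $H^1(\mathbb R^3)$. By Lemma 2.1(ii) and a partition of unity, we may assume that $\psi$ has compact support in one cylinder $N$. Put
$$
h=h_2-h_1,\qquad\zeta_\lambda(y')=\min\{1,h_+(y')/\lambda\},\quad\lambda>0.
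$$
Within $N$, the sets $\Sigma$ and $S$ are the parts of $\partial D_1$ and $\partial D_2$ where $h>0$, and $\Omega=\{h_1<y_3<h_2\}$. The function $\zeta_\lambda$ vanishes on $(E_2\setminus E_1)\cap N$.

Test (2.5) for both obstacles with $\psi\zeta_\lambda$ and subtract. By (2.8), which extends to $S\cap N$ by continuity, we get $\mathcal R(U_1,\psi\zeta_\lambda)(t)=0$ for $t<s$.

As $\lambda\to0$, dominated convergence applies to every term except $\int_\Omega\psi\nabla U_1\cdot\nabla\zeta_\lambda\,dx$. To treat it, take a smooth $\chi(y')\ge0$ with compact support in $|y'|<r$ and equal to $1$ on the projection of $\operatorname{supp}\psi$. Then
$$
\int_{\{0<h<\lambda\}}\chi|\nabla h|^2dy'=-\int\operatorname{div}(\chi\nabla h)\min\{h_+,\lambda\}\,dy'\le C\lambda.
$$
The vertical thickness of $\Omega$ is $h$, so $\|\psi\nabla\zeta_\lambda\|^2_{L^2(\Omega)}\le C\lambda^{-2}\cdot\lambda\cdot\lambda=C$. The remaining term is thus at most $C\|\nabla U_1(t)\|_{L^2(\Omega\cap N\cap\{h<\lambda\})}$, which tends to zero. $\Box$

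Both unknown laws can be eliminated from $\mathcal R$ by using two functions. For $A_0,A_1$ of the same kind as $U$, define the *Wronskian*
$$
J=A_0*\nabla A_1-A_1*\nabla A_0.
$$
For $\psi\in C_0^\infty(\mathbb R^3)$ we have
$$
\int_\Omega J(t)\cdot\nabla\psi\,dx=\int_{\mathbb R}\Big\{\mathcal R\big(A_1,\psi A_0(t-t')\big)(t')-\mathcal R\big(A_0,\psi A_1(t-t')\big)(t')\Big\}\,dt'.\tag{2.9}
$$
Indeed, the other terms on the right contain $\nabla A_0*\nabla A_1$, $\partial_t^2(A_0*A_1)$ or $z_j*A_0*A_1$. These are symmetric in $A_0,A_1$ and cancel.

### 2.3. A monopole and a dipole

Let $b$ be bounded and measurable, positive on $[0,1[$ and zero on $[1,\infty[$. For $0\le\delta<\eta$ put
$$
g_0(x)=b\Big(\frac{|x|}{\eta-\delta}\Big),\qquad g_1(x)=\Big(1+\frac{x_1}\eta\Big)\,b\Big(\frac{|x|}\eta\Big),\tag{2.10}
$$
$$
A_0(x,t)=U_{g_0}(x,t+\delta),\qquad A_1(x,t)=U_{g_1}(x,t).\tag{2.11}
$$
For an obstacle in $\mathcal A_M$ these functions have the following properties.

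**(A1)** $A_j$ and $\nabla A_j$ are continuous on $E\times\mathbb R$ and vanish for $t\le-\delta$. For each compact $K\subset E$,
$$
\|A_j(t)\|_{L^\infty(E)}+\|\nabla A_j(t)\|_{L^2(E)}+\|\nabla A_j(t)\|_{L^\infty(K)}\le C_Ke^{\tau_0t}.
$$

**(A2)** $\Box A_0=(t+\delta)_+^5\,g_0/5!$ and $\Box A_1=t_+^5\,g_1/5!$ in $E\times\mathbb R$.

**(A3)** $A_j(x,t)=0$ for $x\in E\setminus B$ and $t\le\phi(x)$.

**(A4)** For real $\tau>\tau_0$, $\hat A_j>0$ in $E$ and $\int_{E\cap B_{M+1}}|\nabla\log\hat A_j|^2dx\le C\tau^2$.

These follow from Lemma 2.1 and interior elliptic estimates. In fact (2.2) and (A2) bound $\Delta A_j$ and $\Delta\partial_tA_j$ pointwise, so that
$$
\|A_j(t)\|_{C^{1,1/2}(K)}+\|\partial_tA_j(t)\|_{C^{1,1/2}(K)}\le C_Ke^{\tau_0t}.\tag{2.12}
$$
The constant depends on the obstacle only through $M$ and a lower bound for $\operatorname{dist}(K,\partial D)$.

Properties (A1)–(A4) mention no boundary condition. This will allow us to apply the next lemma to limits.

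**Lemma 2.2.** *Let $E\supset\overline B$ be a connected exterior domain with $C^1$ boundary contained in $\overline{B_M}$. Let $A_0,A_1$ be any functions satisfying (A1)–(A4).*

*(i) Let $O\subset E\setminus\overline B$ be open and nonempty. If $A_0=0$ on $O$ for $t<t_1$, then $t_1\le\inf_O\phi$.*

*(ii) Let $\Omega\subset(E\cap B_M)\setminus\overline B$ be open and nonempty. If $\int_\Omega J(t)\cdot\nabla\psi\,dx=0$ for all $\psi\in C_0^\infty(\mathbb R^3)$ and $t<t_1$, then $t_1\le2\inf_\Omega\phi$.*

*Proof.* We first replace the sources by singularities at the origin. For a radial $g$ supported in $\overline B$ and $r=|x|\ge\eta$, the mean value formula gives
$$
\int\frac{e^{-\tau|x-y|}}{|x-y|}g(y)\,dy=\frac{e^{-\tau r}}r\int\frac{\sinh\tau|y|}{\tau|y|}\,g(y)\,dy.
$$
The factor $\sinh(\tau|y|)/(\tau|y|)$ is the Laplace transform of the uniform probability density on $[-|y|,|y|]$. Also $x_1b(|x|/\eta)=-\partial_1\int_{|x|}^\infty\rho\,b(\rho/\eta)\,d\rho$, and this integral is radial and positive in $B$.

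Let $A_j^{\rm free}$ be the causal solutions of the equations in (A2) in all of $\mathbb R^3$. It follows that, for $r\ge\eta$,
$$
A_0^{\rm free}=\frac{H_0(t-r)}r,\qquad A_1^{\rm free}=\frac{H_1(t-r)}r-\partial_1\frac{H_2(t-r)}r.\tag{2.13}
$$
Each $H_i$ is $C^4$, vanishes for $t\le-\eta$ and is positive for $t>-\eta$.

Define $\tilde A_j$ on $(E\setminus\{0\})\times\mathbb R$ as $A_j-A_j^{\rm free}$ plus the corresponding right-hand side of (2.13). Then $\Box\tilde A_j=0$, and $\tilde A_j=A_j$ outside $B$. As $x\to0$ along the positive $x_1$-axis,
$$
r\tilde A_0\to H_0(t),\qquad r^2\tilde A_0\to0,\qquad r^2\tilde A_1\to H_2(t),\tag{2.14}
$$
locally uniformly in $t$.

(i) Apply (F3) to $\tilde A_0$ in $E\setminus\{0\}$ and use (2.14). We get $H_0(t)=0$ for $t<t_1-\inf_O\phi-\eta$. Since $H_0>0$ for $t>-\eta$, the claim follows.

(ii) Put $s_0=\inf_\Omega\phi$ and suppose that $t_1=2s_0+\varepsilon$ with $\varepsilon>0$. For large real $\tau$ consider
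$$
\Psi=\frac{\hat A_1}{\hat A_0+\hat A_1},\qquad\nabla\Psi=\frac{\hat J}{(\hat A_0+\hat A_1)^2}.
$$
We have $0<\Psi<1$ and $|\nabla\Psi|\le|\nabla\log\hat A_0|+|\nabla\log\hat A_1|$. By (A4), $\Psi$ has norm $O(\tau)$ in $H^1(E\cap B_{M+1})$. By (A1), $\|J(t)\|_{L^2(\Omega)}\le C(1+|t|)e^{\tau_0t}$. Smooth functions are dense in $H^1(E\cap B_{M+1})$, so the hypothesis applies to $\Psi$. Therefore
$$
\int_\Omega\frac{|\hat J|^2}{(\hat A_0+\hat A_1)^2}\,dx=\int_{t_1}^\infty e^{-\tau t}\int_\Omega J(t)\cdot\nabla\Psi\,dx\,dt\le C\tau e^{-\tau t_1}.
$$
By (A1) and (A3), $\hat A_0+\hat A_1\le Ce^{-\tau s_0}$ on $\Omega$. Hence $\|\hat J\|^2_{L^2(\Omega)}\le C\tau e^{-\tau(4s_0+\varepsilon)}$, and (F1) gives
$$
J=0\quad\text{on }\Omega\text{ for }t<2s_0+\varepsilon/2.\tag{2.15}
$$

Outside $\overline B$ we have $\Delta\hat A_0=\tau^2\hat A_0$. Harnack's inequality and the gradient estimate on balls of radius $1/\tau$ give $|\nabla\log\hat A_0|\le C_*\tau$ on any compact subset of $\Omega$ for large $\tau$, with an absolute constant $C_*$. Choose a ball $O\Subset\Omega$ of radius $\rho<\varepsilon/(16C_*)$ on which $\phi<s_0+\varepsilon/16$. Fix $y\in O$ and put
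$$
Y(x,\cdot)=\tilde A_1(x,\cdot)*A_0(y,\cdot)-\tilde A_0(x,\cdot)*A_1(y,\cdot).
$$
For $x\in O$, integrate $\nabla(\hat A_1/\hat A_0)=\hat J/\hat A_0^2$ from $y$ to $x$. By (2.15) and (A1),
$$
|\hat Y(x,\tau)|\le2\rho\,e^{4C_*\rho\tau}\sup_O|\hat J|\le Ce^{-\tau(2s_0+\varepsilon/4)}.
$$
So $Y=0$ on $O$ for $t<2s_0+\varepsilon/4$. Since $\Box Y=0$ in $(E\setminus\{0\})\times\mathbb R$, (F3) and (2.14) give
$$
H_2*A_0(y,\cdot)=0\qquad\text{for }t<s_0+3\varepsilon/16-\eta.
$$
By (F2), $A_0(y,t)=0$ for $t<s_0+3\varepsilon/16$. This holds for every $y\in O$ and contradicts (i). $\Box$

## 3. Proof of Theorems 1.1 and 1.2

### 3.1. Obstacles of the same shape

The implication (c)$\Rightarrow$(a) is trivial. We prove (b)$\Rightarrow$(c).

For small $\varepsilon>0$, let $\chi$ be a Lipschitz function of $\phi_1$, equal to $1$ for $\phi_1\le T/2-2\varepsilon$ and to $0$ for $\phi_1\ge T/2-\varepsilon$. By (b) it is the same function of $\phi_2$. Let $f,g\in L^2(B)$. Test (2.1) for $w_{1,f}$ with $\chi w_{2,g}$, and for $w_{2,g}$ with $\chi w_{1,f}$. Since $\int fw_{2,g}=\int gw_{2,f}$, subtraction gives
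$$
\int_Bg(w_{1,f}-w_{2,f})\,dx=\int\nabla\chi\cdot(w_{1,f}\nabla w_{2,g}-w_{2,g}\nabla w_{1,f})\,dx+\int_{\partial D_1}\chi(c_2-c_1)w_{1,f}w_{2,g}\,dS.
$$
By Lemma 2.1(ii) and (b), the inverse Laplace transform of the right-hand side vanishes for $t<T-4\varepsilon$. Letting $\varepsilon\to0$ gives (c).

The next lemma recovers the law once the shape is known.

**Lemma 3.1.** *Let $f$ satisfy (a), let $E_1(T/2)=E_2(T/2)$, and assume*
$$
\inf\operatorname{supp}U_{1,f}(x,\cdot)=\phi_1(x)\qquad\text{for all }x\in\partial D_1.\tag{3.1}
$$
*Then (b) holds.*

*Proof.* By (F3), $U_{1,f}(x,t)=U_{2,f}(x,t)$ for $x\in E_1(T/2)$ and $t<T-\phi_1(x)$. Subtract the two identities (2.5), with test functions supported in small neighbourhoods of points of the common boundary. For almost every $x\in\partial D_1$ with $\phi_1(x)<T/2$, we obtain after three integrations in time
$$
(k_1-k_2)(x,\cdot)*U_{1,f}(x,\cdot)=0\qquad\text{for }t<T-\phi_1(x).
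$$
By (F2) and (3.1), $k_1=k_2$ for $t<T-2\phi_1(x)$. Finally $z_j=\partial_t^3k_j$. $\Box$

### 3.2. Proof of Theorem 1.2

Necessity follows from (b)$\Rightarrow$(c). For sufficiency take $\delta=0$ and $b=\chi_{[0,1[}$ in (2.10). By linearity $g_0$ and $g_1$ satisfy (a).

Suppose $s_0<T/2$, and label the obstacles as in Proposition 2.1. Then $\mathcal R(A_j,\cdot)(t')=0$ for $t'<s$. Also $A_j=0$ on $\overline\Omega$ up to time $s_0$. So the right-hand side of (2.9) vanishes for $t<s+s_0$, which contradicts Lemma 2.2(ii). Hence $s_0\ge T/2$ and $E_1(T/2)=E_2(T/2)$.

Next suppose that $A_0(x,t)=0$ for $t<t_1$ at some $x\in\partial D_1$. By (2.4) and (F1), $A_0(y,t)=0$ for $t<t_1-C|x-y|$ when $y\in E_1$ is near $x$. Lemma 2.2(i) gives $t_1\le\phi_1(x)$. Thus $g_0$ satisfies (3.1), and Lemma 3.1 finishes the proof. $\Box$

### 3.3. Two waves hidden in one

From now on $b(r)=\exp(-1/(1-r^2))$ for $r<1$, so that $g_0$ and $g_1$ are smooth and nonnegative. We consider pulses of the form
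$$
f=f_0+a_0g_0+a_1g_1+f_1,\qquad\operatorname{supp}f_0\subset\overline{B_{\eta-2\delta}},\quad0<a_1<\theta a_0,\quad\|f_1\|<\theta a_1,\tag{3.2}
$$
with $f_0,f_1\in L^2(B)$. No bound is imposed on $f_0$.

The reason for this form is as follows. At each point the wave of $g_1$ arrives first. It is followed a time $\delta$ later by the much stronger wave of $g_0$, and only then by that of $f_0$. So each of the first two waves is dominant for a time $\delta$ after its own arrival, and this is all that Lemma 2.2 needs.

**Proposition 3.1.** *Let $0<\delta<\min\{\eta/2,1/(2M)\}$. There is $\theta=\theta(M,\delta)\in\,]0,1[$ such that every $f$ of the form (3.2) has the following properties.*

*(i) For every obstacle in $\mathcal A_M$ and every $x\in\partial D$, $\ \inf\operatorname{supp}U_f(x,\cdot)<\phi(x)+2\delta$.*

*(ii) Let two obstacles lie in $\mathcal A_M$ and let $s\le M$. If $\Omega$ contains a ball of radius $1/M$ whose centre $q$ satisfies $\phi_1(q)\le s-1/M$, then (2.7) fails.*

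*Proof.* Suppose not. Then there are $\theta_n\to0$, pulses $f^n$ and obstacles in $\mathcal A_M$ which violate (i) for all $n$, or (ii) for all $n$. We write $E^n,\varrho^n,\phi^n,A_j^n$ for the objects attached to the obstacle in (i), or to the first obstacle in (ii). We pass to subsequences freely.

*Step 1: the limit.* We may assume $\varrho^n\to\varrho$ in $C^1_{\rm loc}$. Since $|\varrho|+|\nabla\varrho|\ge1/M$, the set $E=\{\varrho>0\}$ has $C^1$ boundary and $\overline E=\{\varrho\ge0\}$. Let $\phi$ be its travel time. The Arzelà–Ascoli theorem, applied to shortest paths, gives
$$
\phi(x)\le\liminf\phi^n(x_n)\qquad\text{whenever }x_n\in\overline{E^n},\ x_n\to x.\tag{3.3}
$$
Each point of $\partial E$ is a limit of points of $\partial E^n$. Hence $\phi\le M$ on $\partial E$, and $E$ is connected.

By (2.12) we may assume that $A_j^n\to A_j$ and $\nabla A_j^n\to\nabla A_j$ locally uniformly on $E\times\mathbb R$. Their Laplace transforms then converge locally uniformly in $x$ for each $\tau>\tau_0$.

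The bounds in (A1) and (A4) pass to the limit by Fatou's lemma. Property (A2) is preserved, and (A3) follows from (3.3). The function $\hat A_j\ge0$ is a nonzero supersolution for $\tau^2-\Delta$ on the connected set $E$, so it is positive. Thus Lemma 2.2 applies to $E,A_0,A_1$.

*Step 2: proof of (i).* Suppose that $x_n\in\partial E^n$ and $U_{f^n}(x_n,t)=0$ for $t<\phi^n(x_n)+2\delta$. We may assume $x_n\to x\in\partial E$. By Lemma 2.1(ii), the wave of $f_0^n$ vanishes at $x_n$ at these times. So (3.2) and (2.2) give
$$
|A_0^n(x_n,t)|\le C\theta_n\qquad\text{for }t<\phi^n(x_n)+\delta.
$$
For $\tau\ge\tau_0+1$ it follows that $\hat A_0^n(x_n,\tau)\le C\theta_n+Ce^{-\tau(\phi^n(x_n)+\delta)}$. Apply (2.4), and let $n\to\infty$ with $\tau$ fixed. By (3.3),
$$
\hat A_0(y,\tau)\le Ce^{-\tau(\phi(x)+\delta-C|x-y|)}\qquad(y\in E,\ |x-y|<r_0).
$$
By (F1), this contradicts Lemma 2.2(i) for a small ball $O\subset E$ close to $x$.

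*Step 3: proof of (ii).* Suppose that (2.7) holds for each $n$, with $\Omega_n,s_n,q_n$ as in the statement. We may assume that $s_n\to s$ and $q_n\to q$, and that the defining functions of the second obstacles converge to $\varrho_2$ in $C^1_{\rm loc}$. Put $\Omega=\{\varrho>0>\varrho_2\}$. Then $\chi_{\Omega_n}\to\chi_\Omega$ almost everywhere.

Near $q$ we have $\varrho\ge0\ge\varrho_2$. Neither function has a critical zero, so $q\in\Omega$. By (3.3),
$$
s_*:=\inf_\Omega\phi\le s-1/M<s-2\delta.
$$
Put $\sigma=s_*-\delta/4$. Again by (3.3), there is an open neighbourhood $W$ of $\overline\Omega$, disjoint from $\overline B$, such that $\phi^n\ge\sigma$ on $W\cap\overline{E^n}$ for large $n$. Also $\sigma+2\delta<s_n$ for large $n$.

Let $\psi'\in X_1$ have compact support in $W$. On $W$ the wave of $f_0^n$ vanishes up to time $\sigma+2\delta$, and that of $g_0$ up to time $\sigma+\delta$. Insert (3.2) in (2.7) and use (2.6). Dividing by $a_0^n$ and by $a_1^n$ respectively, we get
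$$
|\mathcal R(U_{g_0},\psi')(t)|\le C\theta_n\|\psi'\|_{X_1}\quad(t<\sigma+2\delta),\qquad
|\mathcal R(U_{g_1},\psi')(t)|\le C\theta_n\|\psi'\|_{X_1}\quad(t<\sigma+\delta).
$$
In terms of (2.11) this reads
$$
|\mathcal R(A_j^n,\psi')(t')|\le C\theta_n\|\psi'\|_{X_1}\qquad\text{for }t'<\sigma+\delta,\ j=0,1.\tag{3.4}
$$

Now take $\psi\in C_0^\infty(W)$ and $t<2\sigma+\delta$ in (2.9). The function $\psi A_j^n(t-t')$ vanishes unless $t-t'>\sigma$. So only $-\delta<t'<\sigma+\delta$ contributes, and (3.4) gives
$$
\Big|\int_{\Omega_n}J^n(t)\cdot\nabla\psi\,dx\Big|\le C_\psi\theta_n.
$$
The fields $\chi_{\Omega_n}J^n(t)$ are bounded in $L^2$ and converge almost everywhere to $\chi_\Omega J(t)$. Hence they converge weakly, and
$$
\int_\Omega J(t)\cdot\nabla\psi\,dx=0\qquad\text{for }t<2\sigma+\delta=2s_*+\delta/2.
$$
Since $W\supset\overline\Omega$, this holds for all $\psi\in C_0^\infty(\mathbb R^3)$. It contradicts Lemma 2.2(ii). $\Box$

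### 3.4. Proof of Theorem 1.1

Let $\mathcal G_M$ be the set of all $f$ of the form (3.2), for some $\delta$ as in Proposition 3.1 and $\theta=\theta(M,\delta)$. This set is open in $L^2(B)$, because the condition on $f_1$ is open.

Every $f_0$ with compact support in $B$ is a limit of elements of $\mathcal G_M$: fix a small $\delta$, take $f_1=0$ and $a_1=\theta a_0/2$, and let $a_0\to0$. So $\mathcal G_M$ is dense. The same argument applies to smooth functions supported in $\overline B$ and to their nonnegative cone. There the functions with compact support in $B$ are dense by dilation. By Baire's theorem,
$$
\mathcal G=\bigcap_{M>\eta}\mathcal G_M
$$
is a dense $G_\delta$ set in each of these spaces. Its definition involves only $B$.

Let $f\in\mathcal G$ satisfy (a), and suppose that $s_0<T/2$. After labelling the obstacles suitably, Proposition 2.1 gives (2.7) with some $s>\inf_\Omega\phi_1$. Choose $q\in\Omega$ with $\phi_1(q)<s$. For large $M$ all hypotheses of Proposition 3.1(ii) hold, and we reach a contradiction. Hence $E_1(T/2)=E_2(T/2)$.

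By Proposition 3.1(i), $\inf\operatorname{supp}U_{1,f}(x,\cdot)<\phi_1(x)+1/M$ on $\partial D_1$ for all large $M$. Together with Lemma 2.1(ii) this gives (3.1), and Lemma 3.1 gives (b). The other implications were proved in Subsection 3.1. $\Box$

## 4. A reduction of the data and other consequences

### 4.1. Proof of Corollaries 1.1 and 1.2

In Corollary 1.1(i), statement (b) gives $E_1\subset E_2$ and $\partial D_1\subset\partial D_2$. So $E_1$ is open and closed in the connected set $E_2$, and $E_1=E_2$. The coefficients agree by (b).

In (ii), Theorem 1.1 says that the support in $t$ of $(u_{1,f}-u_{2,f})|_B$ begins exactly at $T_*$. This gives the upper bound for the upper limit. The lower bound follows from (F1), applied to inner products with elements of $L^2(B)$. For the last assertion, note that $E_1(s)=B_{\eta+s}$ if and only if $s\le\operatorname{dist}(D_1,B)$.

For Corollary 1.2 put $Z=U_{1,f}-U_{2,f}$. It solves $\Box Z=0$ near $\overline{B_R}$ and vanishes for $t\le0$. Suppose that $Z=0$ on $\partial B_R$ for $t<T$. The energy identity gives $Z=0$ in $B_R$ for $t\le T$. Finite speed of propagation then gives $Z=0$ in $B$ for $t<T+R-\eta$. The converse follows from (F3). It remains to apply Theorem 1.1. $\Box$

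### 4.2. Proof of Proposition 1.1

Let $D$ be the ball of radius $\rho$ with centre $q$, where $|q|=\rho+d+\eta$. Put $L^2=|q|^2-\rho^2$, and take $\rho$ so large that $L>\eta+T/2$. On $\partial D$,
$$
\mu(x):=-\frac{\nu\cdot x}{|x|}=\frac{L^2-|x|^2}{2\rho|x|}.
$$
Thus $0\le\mu\le1$ where $|x|\le L$. Let $0\le\chi\le1$ be smooth, equal to $1$ for $|x|\le\eta+T/2$ and to $0$ for $|x|\ge L$. Set
$$
\gamma=\chi\mu,\qquad\beta=\mu/|x|.
$$
Let $v_f$ be the Laplace transform of the free wave. For radial $f$ it is a multiple of $e^{-\tau|x|}/|x|$ outside $B$. Hence $\partial_\nu v_f-cv_f=\tau(1-\chi)\mu v_f$ on $\partial D$. Green's formula and (2.1) give, for every $g\in L^2(B)$,
$$
\int_Bg(w_f-v_f)\,dx=\tau\int_{\partial D}(1-\chi)\mu\,v_fw_g\,dS.
$$
On the support of $1-\chi$ both waves on the right vanish up to time $T/2$. So the inverse Laplace transform of the right-hand side vanishes for $t<T$. $\Box$

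## 5. Concluding remarks

The number $\theta(M,\delta)$ comes from a compactness argument. We therefore have no numerical example of an element of $\mathcal G$, and Theorem 1.2 is the explicit substitute. An effective bound for $\theta$ would be of interest. So would a stability estimate, and a direct reconstruction formula for the shadow side.

Proposition 1.1 shows that Theorem 1.1 fails for $f=\chi_B$. It does not decide whether $\chi_B$ determines every obstacle with a law (1.3) after some longer finite time. Sound-soft parts of the boundary are not covered by (1.2).

## 6. Appendix

### 6.1. Proof of (F1)

Decreasing $a$ slightly, we may take $N=0$. The function $e^{a\tau}\int_{-\infty}^ae^{-\tau t}h(t)\,dt$ is entire of exponential type. It is bounded for $\operatorname{Re}\tau\le0$ and on the positive real axis. By the Phragmén–Lindelöf theorem in two quadrants it is bounded, hence constant. It tends to $0$ as $\tau\to-\infty$, so $h=0$ for $t<a$. $\Box$

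### 6.2. Proof of Lemma 2.1

Boundary charts and trace inequalities are uniform on $\mathcal A_M$. We use two standard results for a bounded, measurable, uniformly elliptic matrix $a$ in $\mathbb R^3$.

- [5, Theorem 8.24] If $\operatorname{div}(a\nabla v)=F+\operatorname{div}F'$ in a ball, then on the concentric ball of half the radius $\|v\|_{C^\alpha}\le C(\|v\|_{L^2}+\|F\|_{L^2}+\|F'\|_{L^4})$.
- [5, Theorem 8.20] Let $v\ge0$ solve $\operatorname{div}(a\nabla v+pv)+p'\cdot\nabla v+p_0v=0$ in a ball of radius $4r$, with $|p|,|p'|\le C/r$ and $|p_0|\le C/r^2$. Then $\sup v\le C'\inf v$ on the concentric ball of radius $r$.

*Proof of (i).* We follow the Laplace transform method of [2]. Denote the left-hand side of (2.1) by $Q(w_f,\psi)$, and put $\|w\|_\tau^2=\|\nabla w\|^2_{L^2}+|\tau|^2\|w\|^2_{L^2}$. The trace inequality gives $|\tau|\|w\|^2_{L^2(\partial D)}\le C\|w\|_\tau^2$ for $|\tau|\ge1$. By (1.2),
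$$
\operatorname{Re}\big(\bar\tau Q(w,\bar w)\big)\ge(\operatorname{Re}\tau-CM)\|w\|_\tau^2\ge\|w\|_\tau^2\qquad(\operatorname{Re}\tau\ge\tau_0)
$$
for a suitable $\tau_0>M$. The Lax–Milgram theorem gives $w=w_f$, holomorphic in $\tau$, with $\|w\|_\tau\le\|f\|$. In particular $u_f\in L^2_{\rm loc}(\mathbb R;L^2(E))$.

Flatten the boundary by a graph map, so that $E$ becomes $\{y_3>0\}$. The boundary term in (2.1) becomes
$$
\int_{y_3=0}\tilde c\,w\psi\,dy',\qquad|\tilde c(y')|\le C|\tau|.\tag{A.1}
$$
Write it as $-\int_{y_3>0}\tilde c(y')w(y',0)\,\partial_3\psi\,dy$, and reflect $w$ evenly in $y_3$. We have $\|\tilde cw(\cdot,0)\|_{L^4}\le C|\tau|\|f\|$ by the trace theorem, and $\|\tau^2w-f\|_{L^2}\le C|\tau|\|f\|$. Apply the first quoted result to the real and imaginary parts, in these charts and in interior balls. It gives
$$
\|w\|_X\le C|\tau|\,\|f\|.
$$
Hence $\tau^{m-6}w$ is $O(|\tau|^{-2})$ in $X$ for $m\le3$. Laplace inversion gives $U_f$ and (2.2).

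*Proof of (ii).* Let $\phi_\delta$ be the travel time from $\overline{B_{\eta-\delta}}$. It equals $\phi+\delta$ outside $B$. Fix $L>0$ and $0<\varepsilon<1$. For real $\tau$ put $\Phi=(1-\varepsilon)\tau\min\{\phi_\delta,L\}$ and $v=e^\Phi w$. As in Agmon's estimate, testing (2.1) with $e^{2\Phi}w$ gives
$$
\int_E\big(|\nabla v|^2+(\tau^2-|\nabla\Phi|^2)v^2\big)dx+\int_{\partial D}cv^2dS=\int_Bfw\,dx\le\|f\|^2.
$$
Here $\tau^2-|\nabla\Phi|^2\ge\varepsilon\tau^2$ and $c\ge-M$. So $\|v\|_{L^2}\le\|f\|$ for large $\tau$. By (F1), $U_f=0$ where $\phi_\delta>L$ and $t<(1-\varepsilon)L$. Since $L$ and $\varepsilon$ are arbitrary and $U_f$ is continuous, (ii) follows.

*Proof of (iii).* Testing (2.1) with $\min\{w,0\}$ gives $w\ge0$. The strong maximum principle gives $w>0$ in $E$.

Now write (A.1) as $-\int_{y_3>0}\tilde c(y')\,\partial_3(w\psi)\,dy$ and reflect evenly. We obtain a homogeneous equation with first order coefficients $O(\tau)$ and zeroth order coefficient $O(\tau^2)$. The second quoted result applies on balls of radius comparable to $1/\tau$. A chain of $O(1+\tau|x-y|)$ such balls gives (2.4), and hence $w>0$ on $\partial D$.

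Finally take $\chi\in C_0^\infty(\mathbb R^3)$ equal to $1$ on $B_{M+1}$, and test (2.1) with $\chi^2/w$. Since $f\ge0$,
$$
\int_E\chi^2|\nabla\log w|^2dx\le2\int_E\chi\nabla\chi\cdot\nabla\log w\,dx+\tau^2\int_E\chi^2dx+\int_{\partial D}c\,dS.
$$
Young's inequality gives (2.3). $\Box$
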